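\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathsf T}
\newcommand{\M}{\mathsf M}
\newcommand{\1}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\od}{\mathbin\odot}
\newcommand{\og}{\overline g}
\newcommand{\ug}{\underline g}

\title{Stationary and Ergodic Realisations\\ of Multihomogeneous Tail Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
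\maketitle

\begin{abstract}
We prove that every shift-invariant multihomogeneous tail measure on a locally
compact second countable group, or on a space where such a group acts properly,
is the tail measure of a strictly stationary random field. The regularly
varying normalisers can be prescribed, and the convergence holds in total
variation on compact windows. Existence was known for countable abelian groups
and $\R^m$ with power normalisers, through a non-ergodic construction. We
determine exactly which tail measures have an ergodic realisation. On a
noncompact group all of them have a mixing realisation if and only if the group
has the Haagerup property, and a realisation as a Bernoulli factor if and only
if it is amenable. On $\Z$ and $\R$ any $\beta$-mixing rate can be imposed. An
affine action on the rationals shows that properness cannot be dropped.
\end{abstract}

\section{Introduction}

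A tail measure records which extreme configurations a random field (rf)
produces, and how often. Following Hashorva \cite{H}, an rf
$X=(X_1,\ldots,X_q)$ is \emph{multiradially regularly varying} (MrRV) with tail
measure $\nu$ if
\begin{equation}
 \Bigl(\prod_{i=1}^q b_i(u_i)\Bigr)
 \Pp\{(X_1/u_1,\ldots,X_q/u_q)\in\cdot\}\longrightarrow\nu,
 \qquad \min_{1\le i\le q}u_i\to\infty,
 \label{eq:intro}
\end{equation}
where $b_i$ is regularly varying with index $\alpha_i>0$. The convergence is
tested on paths whose components all reach a given level within a given compact
window. The limit is homogeneous in each component and inherits the symmetries
of the law of $X$. The \emph{realisation problem} asks for the converse: does
every shift-invariant tail measure come from a stationary rf, and how weakly
dependent can that rf be?

For $q=1$ and time series, stationary realisations were obtained by Jan{\ss}en
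\cite{Janssen} and by Dombry, Hashorva and Soulier \cite[Theorem~3.7]{DHS},
using max-stable processes and Poisson particle systems. The structure of
scalar tail measures on locally compact abelian groups is studied in
\cite{Last}. The max-stable construction does not settle the question of
dependence. A max-stable field is ergodic only if its exponent measure has no
invariant set of finite positive mass \cite{WRS}, and the same obstruction
occurs for infinitely divisible fields on general groups \cite{AR}.

For $q\ge2$ two further difficulties are identified in \cite{H}. A Poisson
process with intensity $\nu$ may have infinitely many large particles at one
site, and a joint exceedance may be assembled from several particles. The
closest earlier result is \cite[Theorem~3.12]{H}, which gives a stationary
realisation when the index set is a countable discrete abelian group or $\R^m$
and $b_i(u)=u^{\alpha_i}$. Its proof uses a F{\o}lner exhaustion of the group
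and places disjoint translates of one randomly chosen, compactly supported
path. The global supremum of the resulting rf is finite, invariant and
non-degenerate, so that rf is never ergodic.

We remove the restrictions on the group and on the normalisers.
Theorem~\ref{th:main} gives a stationary realisation for every locally compact
second countable group, amenable or not, and more generally for every proper
action. It also upgrades \eqref{eq:intro} to total-variation convergence on
compact windows. Example~\ref{ex:affine} shows that for $q\ge2$ the theorem
fails without properness, even for a countable solvable group.

Although the group is irrelevant to existence, it governs the ergodic
properties that a realisation can have. Theorem~\ref{th:erg} characterises the
tail measures with an ergodic realisation. Theorem~\ref{th:groups} shows that
ergodic, mixing and Bernoulli-factor realisations of all tail measures
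correspond exactly to the failure of Kazhdan's property~(T), to the Haagerup
property and to amenability. In particular, in the setting of \cite{H} with an
infinite index set, a mixing realisation always exists. On $\Z$ and $\R$ its
$\beta$-mixing coefficients can be made to decay at any prescribed rate
(Theorem~\ref{th:beta}). To our knowledge the last three theorems are new also
for $q=1$.

The construction starts from a Poisson system, as in \cite{DHS}, and cuts each
particle down to the region where all its components are visible. Each particle
then suppresses smaller ones within a radius that grows with its height, in the
manner of Mat\'ern's hard-core thinning \cite{Matern}. This rules out joint
exceedances by different particles without any averaging over the group. To
obtain mixing we let higher particles live on more nearly invariant sets. The
idea of tying cluster size to height is taken from the proof in \cite{H}. The
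nearly invariant sets come from the dynamical descriptions of property~(T) and
the Haagerup property, which go back to \cite{CW,CCJJV}; we use the
infinite-measure versions of Danilenko \cite{Dan}, see also \cite{DJZ}.

Section~\ref{s:not} fixes the notation and Section~\ref{s:main} states the
results. Section~\ref{s:ex} contains examples, including those showing
sharpness. The proofs are in Section~\ref{s:proofs}, apart from four technical
lemmas which are proved in Appendix~\ref{s:app}.

\section{Notation and preliminaries}
\label{s:not}

\subsection{Path space and shifts}

Let $(\T,d)$ be a metric space whose closed balls are compact. Fix $o\in\T$ and
let $K_n$ be the closed ball of radius $n$ about $o$. Throughout, $\Gamma$ is a
locally compact second countable group with left Haar measure $\lambda$, acting
continuously on $\T$ by isometries. The action is assumed to be \emph{proper}:
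$\{h\in\Gamma:ho\in K_n\}$ is compact for every $n$. By \cite{AMN}, every
continuous proper action on a locally compact second countable Hausdorff space
preserves a compatible metric with compact closed balls. The setting therefore
includes $\T=\Gamma$ with left translations, for every such $\Gamma$.

Let $\C=C(\T,\R^q)$ carry the topology of locally uniform convergence, and put
$G=(0,\infty)^q$. For $f\in\C$, $h\in\Gamma$ and $r\in G$ write
\[
 (B^hf)(t)=f(h^{-1}t),\qquad r\od f=(r_1f_1,\ldots,r_qf_q),\qquad
 \rho_{n,i}(f)=\sup_{t\in K_n}|f_i(t)|,
\]
and set
\[
 O_n=\{f\in\C:\min_{1\le i\le q}\rho_{n,i}(f)>1/n\},\qquad
 \C_\Pi^\circ=\bigcup_{n\ge1}O_n.
\]
Let $C_\Pi(\C)$ be the class of bounded continuous functions on $\C$ that
vanish outside some $O_n$. For $\alpha\in G$ put
$\chi_\alpha(r)=\prod_ir_i^{\alpha_i}$ and
$\vartheta_\alpha(dr)=\prod_i\alpha_ir_i^{-\alpha_i-1}dr_i$. We write $\mu(F)$
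for $\int F\,d\mu$.

\subsection{Tail measures and realisations}

As in \cite[Definition~2.1]{H}, a \emph{tail measure} of index $\alpha$ is a
nonzero Borel measure $\nu$ on $\C$, carried by $\C_\Pi^\circ$ and finite on
every $O_n$, such that
\begin{equation}
 \nu(r\od A)=\chi_\alpha(r)^{-1}\nu(A),\qquad r\in G,\quad A\subset\C
 \text{ Borel}.
 \label{eq:hom}
\end{equation}
It is \emph{shift-invariant} if every $B^h$ preserves it. A $\C$-valued rf is
\emph{stationary} if every $B^h$ preserves its law.

A \emph{normaliser} is a tuple $b=(b_1,\ldots,b_q)$ of positive measurable
functions, with $b_i$ regularly varying of index $\alpha_i$. For $u\in G$ put
\[
 a(u)=\prod_{i=1}^qb_i(u_i),\qquad \mu_u=a(u)\,\Pp\{u^{-1}\od X\in\cdot\}.
\]
The limit $u\to\infty$ is taken along all sequences with $\min_iu_i\to\infty$.
Let $\|\mu_u-\nu\|_n$ be the supremum of $|\mu_u(F)-\nu(F)|$ over the Borel
functions $F$ that depend only on $f|_{K_n}$ and satisfy $|F|\le\1_{O_n}$.

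\begin{definition}
The rf $X$ is a \emph{realisation} of $\nu$ with normaliser $b$, written
$X\in\RV_\Pi(\alpha,\nu;b)$, if $\mu_u(F)\to\nu(F)$ as $u\to\infty$ for all
$F\in C_\Pi(\C)$. It is a \emph{strong realisation} if
$\|\mu_u-\nu\|_n\to0$ as $u\to\infty$ for every $n$.
\end{definition}

The first notion is MrRV in the sense of \cite[Definition~3.1]{H}. Strong
realisations are realisations (Lemma~\ref{l:strong}).

\subsection{Ergodic notions}

A unitary representation $\pi$ of $\Gamma$ has \emph{almost invariant vectors}
if for every compact $Q\subset\Gamma$ and $\varepsilon>0$ some $v\ne0$
satisfies $\sup_{h\in Q}\|\pi(h)v-v\|\le\varepsilon\|v\|$. It is $C_0$ if its
matrix coefficients vanish at infinity. The group has \emph{property~(T)} if
every representation with almost invariant vectors has a nonzero invariant
vector. It has the \emph{Haagerup property} if some $C_0$ representation has
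almost invariant vectors. It is amenable if and only if some multiple of the
regular representation has almost invariant vectors. See \cite{BHV,CCJJV}.

For a stationary rf $X$, let $\pi_X$ be the representation by shifts on the
centred square-integrable functions of $X$. The rf is \emph{ergodic} if $\pi_X$
has no nonzero invariant vector, \emph{weakly mixing} if $\pi_X$ has no nonzero
finite-dimensional subrepresentation, and \emph{mixing} if $\pi_X$ is $C_0$. It
is a \emph{Bernoulli factor} if it is an equivariant measurable function of a
Poisson process on $\Gamma\times S'$ with intensity $\lambda\otimes\M'$. Here
$(S',\M')$ is a standard $\sigma$-finite mark space, and $\Gamma$ acts on the
first coordinate only. For countable $\Gamma$ this means a factor of an iid
field. For noncompact $\Gamma$, Bernoulli factors are mixing.

A $\sigma$-finite invariant measure is called \emph{null} if it has no set of
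finite positive mass that is invariant up to sets of measure zero. The simplest
tail measure that is not null is $\nu_{\rm c}$, the image of $\vartheta_\alpha$
under the map sending $r\in G$ to the constant path with value $r$.

\section{Main Results}
\label{s:main}

In this section $q\ge1$, the index $\alpha$ and the normaliser $b$ are
arbitrary and fixed.

\subsection{Stationary realisation}

\begin{theorem}
\label{th:main}
Every shift-invariant tail measure $\nu$ has a stationary strong realisation
$X$. In particular $X\in\RV_\Pi(\alpha,\nu;b)$.
\end{theorem}

\begin{remark}
\label{r:vector}
In all our constructions $X(t)$ is the value at $t$ of one point of a Poisson
process of paths, multiplied by a number in $[0,1]$, or is zero. The
realisations in this section are therefore nonnegative whenever $\nu$ is
carried by nonnegative paths. The proofs also apply unchanged when $f_i$ takes
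values in $\R^{d_i}$ and $|\cdot|$ denotes a norm.
\end{remark}

\subsection{Ergodic and mixing realisations}

\begin{theorem}
\label{th:erg}
For a shift-invariant tail measure $\nu$ the following are equivalent:
\begin{enumerate}
\item $\nu$ has a stationary ergodic realisation;
\item $\nu$ has a stationary weakly mixing strong realisation;
\item $\nu$ is null, or $\Gamma$ does not have property~{\rm(T)}.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{th:groups}
Let $\Gamma$ be noncompact. Every shift-invariant tail measure has a stationary
realisation which is
\begin{enumerate}
\item[(a)] ergodic, if and only if $\Gamma$ does not have property~{\rm(T)};
\item[(b)] mixing, if and only if $\Gamma$ has the Haagerup property;
\item[(c)] a Bernoulli factor, if and only if $\Gamma$ is amenable.
\end{enumerate}
In each case, if the condition on $\Gamma$ holds, the realisation can be chosen
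strong. If it fails, no tail measure that is not null has a realisation of the
given kind.
\end{theorem}

Together the two theorems decide ergodic realisability for every $\nu$. They
decide mixing and Bernoulli-factor realisability for every $\nu$ that is not
null. For an individual null measure on a group failing the condition in (b) or
(c), we do not determine when these stronger realisations exist. In case (c)
this question is related to the study of sparse factors of iid in \cite{Fr}.

For $\T=\Gamma=\Z$ or $\R$, let $\beta_X(n)$ be the $\beta$-mixing coefficient:
the largest difference, over events, between the joint law of
$(X(t))_{t\le0}$ and $(X(t))_{t\ge n}$ and the product of their laws.

\begin{theorem}
\label{th:beta}
Let $\T=\Gamma$ be $\Z$ or $\R$, and let $\varepsilon(n)>0$, $n\ge1$, be
arbitrary. Every shift-invariant tail measure has a stationary strong
realisation $X$ which is a Bernoulli factor and satisfies
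$\beta_X(n)\le\varepsilon(n)$ for all $n\ge1$.
\end{theorem}

\section{Applications and examples}
\label{s:ex}

\subsection{Particular index sets}

\begin{example}
The group of Euclidean motions is amenable. Hence every motion-invariant tail
measure on $\R^m$ is realised by a stationary isotropic Bernoulli factor.

Free groups of rank at least two, and the isometry groups of real hyperbolic
spaces of dimension at least two and of regular trees of degree at least three,
have the Haagerup property and are not amenable. There every invariant tail
measure has a mixing realisation, but no Bernoulli factor realises
$\nu_{\rm c}$.

The group $\Z^2\rtimes\mathrm{SL}_2(\Z)$ has neither property~{\rm(T)} nor the
Haagerup property, so $\nu_{\rm c}$ has a weakly mixing realisation and no
mixing one. On $\mathrm{SL}_3(\Z)$, which has property~{\rm(T)}, the measure
$\nu_{\rm c}$ has stationary realisations and none of them is ergodic.
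\end{example}

\begin{example}
Let $q=1$ and $\T=\Z$. By \cite[Theorem~2.9]{DHS}, every $\R^d$-valued process
$\Theta$ with $|\Theta_0|=1$ that satisfies the time change formula is the
spectral tail process of a shift-invariant tail measure. By
Theorem~\ref{th:beta} and Remark~\ref{r:vector}, $\Theta$ is the spectral tail
process of a time series with any prescribed $\beta$-mixing rate. Thus a mixing
rate alone imposes no restriction on $\Theta$. For instance, it does not force
$\Theta_t\to0$.
\end{example}

\subsection{Sharpness}

\begin{example}
\label{ex:affine}
Let $q\ge2$ and $\T=\mathbb Q$, with the discrete topology and an exhaustion by
finite sets $K_n$. Let $\Gamma$ be the countable solvable group of increasing
affine bijections of $\mathbb Q$; its action is not proper. The formula
\[
 \nu(F)=\sum_{s<s'}\int_G
 F(r_1\1_{\{s\}},r_2\1_{\{s'\}},r_3,\ldots,r_q)\,\vartheta_\alpha(dr)
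\]
defines a shift-invariant tail measure, since only pairs in $K_n$ contribute to
$\nu(O_n)$. It has no stationary realisation, for any normaliser.

To see this, put $\psi(x)=\min\{1,(|x|-1)_+\}$ and
$\phi(x)=\prod_{i\ne2}\psi(x_i)$. The functions
$F_{s,s'}(f)=\phi(f(s))\psi(f_2(s'))$ belong to $C_\Pi(\C)$, and
$\nu(F_{0,1})>0=\nu(F_{1,0})$. Let $X$ be stationary and $V=u^{-1}\od X$. As
$\Gamma$ is transitive on increasing pairs, the law of $(V(s),V(s'))$ is the
same for all $s<s'$. The averages
$S_\pm=k^{-1}\sum_{j=1}^k\phi(V(\pm j))$ therefore satisfy
$\E(S_--S_+)^2\le2/k$, and
\[
 |\E F_{0,1}(V)-\E F_{1,0}(V)|=|\E\{(S_--S_+)\psi(V_2(0))\}|\le\sqrt{2/k}.
\]
Letting $k\to\infty$ gives $\mu_u(F_{0,1})=\mu_u(F_{1,0})$ for every $u$, so
$X$ does not realise $\nu$.
\end{example}

This obstruction is specific to $q\ge2$. For $q=1$, a tail measure on
nonnegative paths over a countable set is the exponent measure of a max-stable
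field, and that field has all the symmetries of the measure.

\begin{example}
Let $\T=\Gamma=\Z$. The restriction to compact windows in
Theorem~\ref{th:main} is necessary. Indeed, the tail measure
$\nu(F)=\sum_s\int F(r\1_{\{s\}})\vartheta_\alpha(dr)$ is carried by the nonzero
finitely supported paths. This set has probability zero under every stationary
law, so $\mu_u$ and $\nu$ are singular on the whole path space.

Nor can $\varepsilon(n)=0$ be allowed in Theorem~\ref{th:beta}. If $X(0)$ and
$X(n)$ are independent and $F\in C_\Pi(\C)$ depends only on $f(0)$, then
$\mu_u(F\cdot F\circ B^{-n})=\mu_u(F)^2/a(u)$. For a realisation of
$\nu_{\rm c}$ the left side would tend to $\nu_{\rm c}(F^2)$ and the right side
to zero.
\end{example}

\section{Proofs}
\label{s:proofs}

Fix a shift-invariant tail measure $\nu$ and a normaliser $b$. The functions
$\ell_i(x)=x^{\alpha_i}/b_i(x)$ are slowly varying. Constants denoted by $C$
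depend only on $\nu$, $b$, the space $\T$ and the window index $n$.

\subsection{Gauges, levels and F{\o}lner systems}

The next three lemmas are proved in Appendix~\ref{s:app}. The first replaces
each component of a path by a strictly positive equivariant envelope.

\begin{lemma}
\label{l:gauge}
There are a Borel set $\C_*\subset\C_\Pi^\circ$ carrying $\nu$, invariant under
shifts and componentwise scalings, and Borel maps
$g_i:\C_*\to C(\T,(0,\infty))$, $1\le i\le q$, such that
\[
 g_i(B^hf)=B^hg_i(f),\qquad g_i(r\od f)=r_ig_i(f),\qquad g_i(f)\ge|f_i|.
\]
The minimum $\ug_{n,i}(f)$ and maximum $\og_{n,i}(f)$ of $g_i(f)$ on $K_n$
satisfy $\ug_{n,i}\ge\gamma_n\rho_{n,i}$ with constants $\gamma_n>0$, and
\begin{equation}
 \int_{\{\min_i\og_{n,i}>x\}}\prod_{i=1}^q\og_{n,i}^{\,\alpha_i/2}\,d\nu<\infty,
 \qquad x>0.
 \label{eq:moment}
\end{equation}
\end{lemma}

\begin{lemma}
\label{l:levels}
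There are levels $1\le x_0<x_1<\cdots$ with $x_{k+1}/x_k\ge e$ and
$x_{k+1}/x_k\to\infty$, and numbers $\eta_k\le1$ tending to zero, such that for
all $i$
\begin{align}
 |\log(\ell_i(x)/\ell_i(x_k))|&\le\eta_k,&&x_k\le x\le x_{k+2},
 \label{eq:slow}\\
 \ell_i(x')/\ell_i(x)&\le2\max\{x'/x,x/x'\}^{\alpha_i/4},&&x,x'\ge x_0.
 \label{eq:potter}
\end{align}
\end{lemma}

A \emph{F{\o}lner system} consists of a standard Borel $\Gamma$-space $Y$, a
$\sigma$-finite invariant measure $\kappa$ on $Y$, and Borel sets $A_k$ of
finite positive measure such that
\[
 \lim_{k\to\infty}\sup_{h\in Q}
 \frac{\kappa(hA_k\triangle A_k)}{\kappa(A_k)}=0
 \qquad\text{for every compact }Q\subset\Gamma.
\]
A single point with unit mass is a F{\o}lner system for every group. We write
$\kappa_k=\kappa/\kappa(A_k)$.

\begin{lemma}
\label{l:folner}
For every F{\o}lner system there are Borel maps $\xi_k:Y\to C(\T,[0,1])$ with
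$\xi_k(hy)=B^h\xi_k(y)$ such that, for each $n$, the numbers
\[
 \delta_{k,n}=\kappa_k\{y:\xi_k(y)\not\equiv\1_{A_k}(y)\text{ on }K_n\}
\]
are finite and tend to zero as $k\to\infty$. If $Y=\T=\Gamma$ is $\Z$ or $\R$
and $A_k=[-a_k,a_k]\cap\Gamma$, then $\xi_k(y)$ vanishes outside
$[y-a_k-1,y+a_k+1]$.
\end{lemma}

In particular
$\Xi_n:=\sup_k\kappa_k\{\xi_k\not\equiv0\text{ on }K_n\}
\le1+\sup_k\delta_{k,n}<\infty$.

\subsection{The particle system}

Fix a F{\o}lner system. Let $L$ vanish on $(0,x_0]$, satisfy $L(x_k)=k$, and be
affine in $\log x$ between consecutive levels. Then
\begin{equation}
 0\le L(cx)-L(x)\le\log c,\qquad\lim_{x\to\infty}(L(cx)-L(x))=0,
 \qquad c\ge1.
 \label{eq:L}
\end{equation}
For $\tau>0$ define a weight and a bump function by
\[
 \omega_i(\tau)=\ell_i(x_{\lfloor\tau\rfloor}),\qquad
 \psi_\tau(v)=\min\bigl\{1,(\tau+2)(\min\{v-\tau,\tau+1-v\})_+\bigr\}.
\]
The bump is positive exactly on $(\tau,\tau+1)$. By \eqref{eq:slow},
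\begin{equation}
 \tau<L(x)<\tau+1\quad\Longrightarrow\quad
 x_{\lfloor\tau\rfloor}<x<x_{\lfloor\tau\rfloor+2},\quad
 |\log(\omega_i(\tau)/\ell_i(x))|\le\eta_{\lfloor\tau\rfloor}.
 \label{eq:weight}
\end{equation}

A \emph{particle} is a point $z=(\theta,f,y)$ of $S=G\times\C_*\times Y$. The
group acts by $hz=(\theta,B^hf,hy)$ and preserves the diffuse $\sigma$-finite
measure
\[
 \M(dz)=\Bigl(\prod_{i=1}^q\omega_i(\theta_i)\Bigr)d\theta\,\nu(df)\,
 \kappa_{\lceil\theta_1\rceil}(dy).
\]
The \emph{cutoff} and the \emph{height} of $z$ are the continuous functions
\[
 c_z(t)=\xi_{\lceil\theta_1\rceil}(y)(t)
 \prod_{i=1}^q\psi_{\theta_i}\bigl(L(g_i(f)(t))\bigr),\qquad
 H_z(t)=c_z(t)\max_{1\le i\le q}g_i(f)(t).
\]
Both are equivariant in $z$, they have the same zeros, and $c_z|f_i|\le H_z$.
By \eqref{eq:hom}, every Borel $\Psi\ge0$ satisfies
\begin{equation}
 a(u)\,\M(\Psi)=\iint\Psi(\theta,u\od f,y)\,\M_u(d\theta,dy)\,\nu(df),
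 \label{eq:scale}
\end{equation}
where
\[
 \M_u(d\theta,dy)=\Bigl(\prod_{i=1}^q\frac{\omega_i(\theta_i)}{\ell_i(u_i)}\Bigr)
 d\theta\,\kappa_{\lceil\theta_1\rceil}(dy).
\]

\begin{lemma}
\label{l:particles}
Fix $n\ge1$.
\begin{enumerate}
\item There is a finite function $\Omega_n$ on $[0,\infty)$, not depending on
the F{\o}lner system and tending to zero at infinity, such that
\[
 \M\{z:H_z\not\equiv0\text{ on }K_n,\ \max_i\theta_i>\tau\}
 \le\Xi_n\Omega_n(\tau),\qquad\tau\ge0.
\]
\item For $f\in\C_*$ put
\begin{align*}
 \sigma_u^+(f)&=\M_u\{(\theta,y):c_{(\theta,u\od f,y)}\not\equiv0
   \text{ on }K_n\},\\
 \sigma_u^-(f)&=\M_u\{(\theta,y):c_{(\theta,u\od f,y)}\equiv1\text{ on }K_n\}.
\end{align*}
As $u\to\infty$, $\sigma_u^\pm(f)\to1$ for every $f\in\C_*$, and
$\int_{O_n}\sigma_u^+\,d\nu\to\nu(O_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\og_i=\og_{n,i}(f)$ and $\ug_i=\ug_{n,i}(f)$.

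1. Suppose that $c_z(t)>0$ for some $t\in K_n$. By
\eqref{eq:potter}--\eqref{eq:weight}, for every $i$,
\[
 \og_i>1,\qquad\theta_i<\log\og_i,\qquad
 \omega_i(\theta_i)\le e\,\ell_i(g_i(f)(t))\le C\,\og_i^{\,\alpha_i/4}.
\]
Integrating first in $y$ and then in $\theta$ gives the bound with
\[
 \Omega_n(\tau)=C\int_{\{\min_i\og_i>1,\ \max_i\og_i>e^\tau\}}
 \prod_{i=1}^q\og_i^{\,\alpha_i/2}\,d\nu.
\]
By \eqref{eq:moment} this is finite and tends to zero as $\tau\to\infty$.

2. If $c_{(\theta,u\od f,y)}\not\equiv0$ on $K_n$, then
$\xi_{\lceil\theta_1\rceil}(y)\not\equiv0$ on $K_n$ and each $\theta_i$ lies in
\[
 I_i=\bigl(L(u_i\ug_i)-1,\ L(u_i\og_i)\bigr)\cap(0,\infty).
\]
Conversely, for large $u$ put $\epsilon_i=1/L(u_i\ug_i)$. The cutoff equals one
throughout $K_n$ if $\xi_{\lceil\theta_1\rceil}(y)$ does and each $\theta_i$
lies in
\[
 J_i=\bigl[L(u_i\og_i)-1+\epsilon_i,\ L(u_i\ug_i)-\epsilon_i\bigr]\subset I_i,
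\]
because $(\theta_i+2)\epsilon_i\ge1$ there. For fixed $f$, the intervals $I_i$
and $J_i$ move off to infinity, and their lengths tend to one by \eqref{eq:L}.
The $\kappa_k$-measures of the two events concerning $\xi_k$ lie within
$\delta_{k,n}$ of one. For each $\tau\in I_i$ there is
$x\in[u_i\ug_i,u_i\og_i]$ with $\tau<L(x)<\tau+1$. Hence \eqref{eq:weight} and
the uniform convergence theorem for slowly varying functions show that
$\omega_i/\ell_i(u_i)\to1$ uniformly on $I_i$. This proves
$\sigma_u^\pm(f)\to1$.

Now let $f\in O_n\cap\C_*$ and $\min_iu_i\ge x_0$. Then $\og_i>1/n$ and
$\ug_i\ge\gamma_n/n$. With the same choice of $x$,
\eqref{eq:potter}--\eqref{eq:weight} give
\[
 |I_i|\le1+\log(\og_i/\ug_i)\le C\,\og_i^{\,\alpha_i/4},\qquad
 \sup_{I_i}\frac{\omega_i}{\ell_i(u_i)}
 \le2e\max\{\og_i,1/\ug_i\}^{\alpha_i/4}\le C\,\og_i^{\,\alpha_i/4}.
\]
Thus $\sigma_u^+(f)\le C\,\Xi_n\prod_i\og_i^{\,\alpha_i/2}$. This bound is
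integrable over $O_n$ by \eqref{eq:moment}, and dominated convergence applies.
\end{proof}

\subsection{Selection of particles}

By Lemma~\ref{l:particles}(1) with $\tau=0$, the particles whose height does
not vanish on a given compact set have finite mass. We can therefore choose
$0<\zeta_1<\zeta_2<\cdots$, tending to infinity, with
\begin{equation}
 \M\{z:\sup_{K_{2k}}H_z>\zeta_k\}\le2^{-k},\qquad k\ge1.
 \label{eq:zeta}
\end{equation}
Let $\Lambda$ be continuous and nondecreasing, with $\Lambda=1$ on
$[0,\zeta_1]$ and $\Lambda(\zeta_k)=k$. Define the \emph{shadow} of $z$ by
\[
 D_z(t)=\sup_{s\in\T}H_z(s)\min\bigl\{1,\bigl(\Lambda(H_z(s))-d(s,t)\bigr)_+\bigr\}.
\]
It is equivariant in $z$, and
\begin{equation}
 D_z\ge H_z,\qquad
 D_z(t)\ge H_z(s)\quad\text{if }s,t\in K_n\text{ and }H_z(s)\ge\zeta_{2n+1}.
 \label{eq:shadow}
\end{equation}

Let $S_*$ consist of the particles such that, for every $n$,
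$\sup_{K_{n+k}}H_z\le\zeta_k$ for all large $k$. This set is invariant, and it
carries $\M$ by \eqref{eq:zeta} and the Borel--Cantelli lemma. If $t\in K_n$
and $k=\lfloor d(s,t)\rfloor\ge1$, the term $s$ in $D_z(t)$ can be nonzero only
if $\sup_{K_{n+k+1}}H_z>\zeta_k$. For $z\in S_*$ the supremum defining $D_z$ on
$K_n$ can thus be restricted to a compact set, so $D_z$ is continuous. The same
observation gives
\begin{equation}
 \M\{D_z\not\equiv0\text{ on }K_n\}
 \le\M\{H_z\not\equiv0\text{ on }K_{2n+1}\}+\sum_{k>n}2^{-k}<\infty.
 \label{eq:locfin}
\end{equation}

Let $N$ be a Poisson process on $S_*$ with intensity $\M$, and set
\begin{equation}
 X(t)=\sum_{z=(\theta,f,y)\in N}c_z(t)f(t)
 \min\Bigl\{1,\Bigl(H_z(t)-\sum_{z'\in N\setminus\{z\}}D_{z'}(t)\Bigr)_+\Bigr\}.
 \label{eq:X}
\end{equation}
Only particles with $D_z(t)>0$ affect $X(t)$. By \eqref{eq:locfin}, almost
surely the sums have finitely many nonzero terms on each compact set; put $X=0$
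on the exceptional event. Then $X$ is a $\C$-valued equivariant function of
$N$, and hence is stationary.

\begin{proposition}
\label{p:X}
For every F{\o}lner system, the rf \eqref{eq:X} is a strong realisation of
$\nu$.
\end{proposition}

\begin{proof}
Say that $z\in N$ \emph{wins} at $t$ if
$H_z(t)>\sum_{z'\in N\setminus\{z\}}D_{z'}(t)$. Since $D_{z'}\ge H_{z'}$, at
most one particle wins at $t$, and only the winner contributes to $X(t)$. Fix
$n\ge1$.

\emph{Upper bound.} Suppose that $z$ wins at $s\in K_n$, that $z'$ wins at
$t\in K_n$, and that $H_z(s)\ge H_{z'}(t)\ge\zeta_{2n+1}$. By
\eqref{eq:shadow}, $D_z(t)\ge H_{z'}(t)$. As $z'$ wins at $t$, this forces
$z=z'$.

Now let $\min_iu_i\ge n\zeta_{2n+1}$ and $u^{-1}\od X\in O_n$. For each $i$
there is $t_i\in K_n$ with $|X_i(t_i)|>u_i/n$, and the winner at $t_i$ has
height at least $|X_i(t_i)|>\zeta_{2n+1}$ there. The $q$ winners are therefore
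one particle $z=(\theta,f,y)$. It satisfies $u^{-1}\od f\in O_n$ and
$c_z\not\equiv0$ on $K_n$. Bounding the probability by the expected number of
such particles and using \eqref{eq:scale} and Lemma~\ref{l:particles}(2), we
obtain
\begin{equation}
 \limsup_{u\to\infty}\mu_u(O_n)
 \le\lim_{u\to\infty}\int_{O_n}\sigma_u^+\,d\nu=\nu(O_n).
 \label{eq:upper}
\end{equation}

\emph{Lower bound.} Put $R(N)=\sup_{K_n}\sum_{z\in N}D_z$, which is almost
surely finite. Call $z=(\theta,f,y)\in N$ \emph{dominant} if $c_z\equiv1$ on
$K_n$ and $\ug_{n,1}(f)\ge1+R(N\setminus\{z\})$. A dominant particle wins by a
margin of at least one throughout $K_n$. It is therefore unique, and $X=f$ on
$K_n$. Let $F\ge0$ be Borel and depend only on $f|_{K_n}$. The Mecke formula
\cite[Theorem~4.1]{LP} and \eqref{eq:scale} yield
\[
 \mu_u(F)\ge a(u)\,\E\sum_{z\text{ dominant}}F(u^{-1}\od f)\ge\nu(Fp_u),
\]
where
\[
 p_u(f)=\min\bigl\{1,\ \sigma_u^-(f)\,\Pp\{1+R(N)\le u_1\ug_{n,1}(f)\}\bigr\}.
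\]
By Lemma~\ref{l:particles}(2), $p_u\to1$ pointwise on $\C_*$, so
$\nu(\1_{O_n}p_u)\to\nu(O_n)$.

On the $\sigma$-field generated by $f|_{K_n}$, both $\1_{O_n}\mu_u$ and
$\1_{O_n}\nu$ dominate $\1_{O_n}p_u\nu$. Consequently
\[
 \|\mu_u-\nu\|_n\le\mu_u(O_n)+\nu(O_n)-2\nu(\1_{O_n}p_u),
\]
and the right side tends to zero by \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Proposition~\ref{p:X} to the one-point F{\o}lner system, and then
Lemma~\ref{l:strong}.
\end{proof}

\subsection{Ergodic properties}

We use the following standard facts.
\begin{enumerate}
\item[(F1)] If a Poisson process has an invariant intensity $\M$, the
representation of $\Gamma$ on its centred square-integrable functionals is the
direct sum, over $k\ge1$, of the $k$th symmetric tensor powers of $L^2(\M)$.
This is the chaos expansion \cite[Chapter~18]{LP}.
\item[(F2)] Each of the following properties of a unitary representation passes
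to subrepresentations, to direct sums, and to tensor products with arbitrary
representations: having no nonzero finite-dimensional subrepresentation; being
$C_0$; being contained in a multiple of the regular representation. See
\cite[Appendices A and E]{BHV}.
\item[(F3)] Let $\Gamma$ be noncompact. If $\Gamma$ does not have
property~(T), it has a F{\o}lner system with $\kappa$ infinite and ergodic,
hence null \cite[Theorem~D(ii), with subgroup equal to the whole group]{Dan}.
If $\Gamma$ has the Haagerup property, it has a F{\o}lner system for which
$L^2(\kappa)$ is $C_0$ \cite[Theorem~B]{Dan}. If $\Gamma$ is amenable, then
$(\Gamma,\lambda)$ with left translations is a F{\o}lner system for suitable
sets $A_k$ \cite[Appendix~G]{BHV}.
\end{enumerate}
The $L^2$ space of a null measure has no nonzero finite-dimensional invariant
subspace. Indeed, if $e_1,\ldots,e_k$ were an orthonormal basis of one, then
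$\sum_j|e_j|^2$ would be invariant and integrable, and one of its superlevel
sets would have finite positive mass.

All the necessity statements rest on one lemma.

\begin{lemma}
\label{l:obstruction}
If $\nu$ is not null and $X$ is any stationary realisation of $\nu$, then
$\pi_X$ has almost invariant vectors.
\end{lemma}

\begin{proof}
Let $E$ be invariant with $0<\nu(E)<\infty$. Fix a compact $Q\subset\Gamma$ and
$\varepsilon>0$, and write $\|\cdot\|$ for the norm of $L^2(\nu)$. The open sets
$O_n$ have finite mass, exhaust the carrier and satisfy
$\overline O_n\subset O_{n+1}$. Hence $C_\Pi(\C)$ is dense in $L^2(\nu)$, and we
can choose $F\in C_\Pi(\C)$ with $\|F\|>0$ and
$\|F-\1_E\|\le\varepsilon\|F\|$. By invariance,
$\|F\circ B^h-F\|\le2\varepsilon\|F\|$ for every $h$.

For a compact neighbourhood $V$ of $h\in\Gamma$ put
\[
 \Psi_{h,V}=\sup_{h'\in V}(F\circ B^{h'}-F\circ B^h)^2.
\]
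Since $(h,f)\mapsto B^hf$ is continuous and $Vo$ is bounded,
$\Psi_{h,V}\in C_\Pi(\C)$. By dominated convergence $\nu(\Psi_{h,V})\to0$ as
$V$ shrinks to $h$. Cover $Q$ by finitely many such neighbourhoods $V_j$ of
points $h_j$ with $\nu(\Psi_{h_j,V_j})\le\varepsilon^2\|F\|^2$. Applying MrRV
to the finitely many functions $\Psi_{h_j,V_j}$ and $(F\circ B^{h_j}-F)^2$
gives
\[
 \limsup_{u\to\infty}\ \sup_{h\in Q}\mu_u\bigl((F\circ B^h-F)^2\bigr)^{1/2}
 \le3\varepsilon\|F\|.
\]
The centred variables
$v_u=a(u)^{1/2}\bigl(F(u^{-1}\od X)-\E F(u^{-1}\od X)\bigr)$ satisfy
\[
 \E v_u^2=\mu_u(F^2)-\mu_u(F)^2/a(u)\longrightarrow\|F\|^2,\qquad
 \E(\pi_X(h^{-1})v_u-v_u)^2=\mu_u\bigl((F\circ B^h-F)^2\bigr).
\]
For large $u$, every $h\in Q$ thus moves $v_u$ by at most $4\varepsilon$ times
its norm.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:erg} and~\ref{th:groups}]
The density of $\M$ with respect to $d\theta\otimes\nu\otimes\kappa$ is positive
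and invariant. As representations, therefore,
\[
 L^2(\M)\cong L^2(G,d\theta)\otimes L^2(\nu)\otimes L^2(\kappa),
\]
with the trivial action on the first factor. By (F1) and (F2), the rf
\eqref{eq:X} is weakly mixing if $\nu$ or $\kappa$ is null, and mixing if
$L^2(\kappa)$ is $C_0$.

If $\nu$ is null, use the one-point system. If $\Gamma$ does not have
property~(T), then it is noncompact and we use the null system in (F3).
Proposition~\ref{p:X} gives $3\Rightarrow2$ in Theorem~\ref{th:erg}, and
$2\Rightarrow1$ is immediate. This also gives sufficiency in
Theorem~\ref{th:groups}(a). The $C_0$ system in (F3) gives sufficiency in (b).
For (c) take $(Y,\kappa)=(\Gamma,\lambda)$. The bijection
\[
 (\theta,f,y)\longmapsto\bigl(y,(\theta,B^{y^{-1}}f)\bigr)
\]
turns the action into left translation of the first coordinate. By invariance
of $\nu$, it takes $\M$ to $\lambda\otimes\M'$, where
$\M'(d\theta,df)=\lambda(A_{\lceil\theta_1\rceil})^{-1}
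\prod_i\omega_i(\theta_i)\,d\theta\,\nu(df)$. Hence \eqref{eq:X} is a Bernoulli
factor.

Conversely, let $X$ be a stationary realisation of a tail measure that is not
null, such as $\nu_{\rm c}$. By Lemma~\ref{l:obstruction}, $\pi_X$ has almost
invariant vectors. If $X$ is ergodic, $\pi_X$ has no nonzero invariant vector,
so $\Gamma$ does not have property~(T). If $X$ is mixing, $\pi_X$ is $C_0$, so
$\Gamma$ has the Haagerup property. If $X$ is a Bernoulli factor, (F1) and (F2)
place $\pi_X$ in a multiple of the regular representation, so $\Gamma$ is
amenable. This proves $1\Rightarrow3$ and the rest of Theorem~\ref{th:groups}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:beta}]
We may assume that $\varepsilon(\cdot)$ is nonincreasing. Take $o=0$,
$(Y,\kappa)=(\Gamma,\lambda)$ and $A_k=[-a_k,a_k]\cap\Gamma$, with positive
integers $a_k\to\infty$ to be chosen. By the last assertion of
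Lemma~\ref{l:folner}, $\Xi_n\le n+2$ for every such choice. Since $\Omega_n$
does not depend on $(a_k)$, we can first choose integers
$1\le\tau_0<\tau_1<\cdots$ with
\[
 (3j+7)\,\Omega_{3j+5}(\tau_j)\le2^{-j-2}\varepsilon(4j+6),\qquad j\ge0.
\]
Then put $a_k=\min\{j\ge1:k\le\tau_j\}$, and choose the numbers in
\eqref{eq:zeta} so that also $\zeta_j\ge x_{\tau_j+2}$. Finally, discard all
particles with $\max_i\theta_i\le\tau_0$. This can only decrease $\sigma_u^+$.
It does not affect the lower bound for $\sigma_u^-$, because the intervals
$J_i$ move off to infinity. Hence $X$ is still a strong realisation and a
Bernoulli factor.

Say that $z$ has \emph{type} $j\ge0$ if $\tau_j<\max_i\theta_i\le\tau_{j+1}$.
Then $a_{\lceil\theta_1\rceil}\le j+1$, so $H_z$ vanishes at distance greater
than $j+2$ from $y$. By \eqref{eq:weight},
$H_z\le x_{\tau_{j+1}+2}\le\zeta_{j+1}$, so $D_z$ vanishes at distance greater
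than $2j+3$ from $y$.

Let $W_n$ be the set of particles whose shadow is nonzero somewhere in
$(-\infty,0]$ and somewhere in $[n,\infty)$. A particle of type $j$ in $W_n$
satisfies $4j+6\ge n$ and $|y|\le2j+3$, and hence $H_z\not\equiv0$ on
$K_{3j+5}$. By Lemma~\ref{l:particles}(1),
\[
 \M(W_n)\le\sum_{j\ge0:\,4j+6\ge n}2^{-j-2}\varepsilon(4j+6)
 \le\varepsilon(n)/2.
\]
The only particles that affect both $(X(t))_{t\le0}$ and $(X(t))_{t\ge n}$ are
those in $W_n$. Recompute $(X(t))_{t\ge n}$ with $N\cap W_n$ replaced by an
independent copy. The result has the same law and is independent of
$(X(t))_{t\le0}$. It agrees with the original unless one of the two copies is
nonempty. Thus $\beta_X(n)\le2\M(W_n)\le\varepsilon(n)$.
\end{proof}

\appendix
\section{Technical details}
\label{s:app}

\subsection{Convergence on windows}

\begin{lemma}
\label{l:strong}
Every strong realisation is a realisation.
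\end{lemma}

\begin{proof}
Fix $j$. For $n\ge j$, the set $O_j$ is contained in $O_n$ and is determined by
$f|_{K_n}$. Hence $\mu_u(\1_{O_j}F)\to\nu(\1_{O_j}F)$ for every bounded Borel
$F$ that depends on a compact window only. A bounded function $F$ which is
Lipschitz for the metric $\sum_n2^{-n}(1\wedge\max_i\rho_{n,i}(f-f'))$ is a
uniform limit of such functions, namely of $f\mapsto F(\varphi_nf)$ with
$\varphi_n=\min\{1,(n+1-d(\cdot,o))_+\}$. So $\1_{O_j}\mu_u$ converges weakly to
$\1_{O_j}\nu$. Every function in $C_\Pi(\C)$ vanishes outside some $O_j$, and
the claim follows.
\end{proof}

\subsection{Gauges and levels}

\begin{proof}[Proof of Lemma~\ref{l:gauge}]
We use an equivariant form of the weighted supremum in the proof of
\cite[Theorem~2.4]{DHS}. Put $\alpha_*=\min_i\alpha_i$ and
$m_k=\nu\{\min_i\rho_{k,i}>1\}$, which is finite and nondecreasing in $k$.
Choose a continuous nonincreasing $w:[0,\infty)\to(0,1]$ with $w(0)=1$ such
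that the numbers $v_k=2^kw(k)$ satisfy
$v_k^{\alpha_*}\le2^{-k}/(1+m_{2k})$ for $k\ge1$. Define
\[
 V_{n,i}(f)=\sup_{k\ge0}v_k\,\rho_{n+k+1,i}(f).
\]
For $\boldsymbol k\in\{0,1,\ldots\}^q$ write $|\boldsymbol k|=\max_ik_i$. A
union bound and \eqref{eq:hom} give, for $x\in G$,
\begin{equation}
 \nu\{V_{n,i}>x_i,\ 1\le i\le q\}
 \le\chi_\alpha(x)^{-1}\sum_{\boldsymbol k}m_{n+|\boldsymbol k|+1}
 \prod_{i=1}^qv_{k_i}^{\alpha_i}\le C\chi_\alpha(x)^{-1},
 \label{eq:V}
\end{equation}
since the term with $|\boldsymbol k|>n$ is at most $2^{-|\boldsymbol k|}$. All
$V_{n,i}$ are positive on $\C_\Pi^\circ$. Letting one $x_i$ tend to infinity in
\eqref{eq:V}, and then the others to zero, shows that $\nu$ is carried by
\[
 \C_*=\{f\in\C_\Pi^\circ:V_{n,i}(f)<\infty\text{ for all }n,i\}.
\]
This set is invariant under scalings. It is invariant under shifts because
$V_{n,i}(B^hf)\le V_{n+j,i}(f)$ when $d(ho,o)\le j$.

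For $f\in\C_*$ set
\[
 g_i(f)(t)=\sup_{s\in\T}w(d(s,t))\,|f_i(s)|.
\]
If $t\in K_n$ and $k=\lfloor d(s,t)\rfloor$, the term $s$ is at most
$2^{-k}V_{n,i}(f)$. Thus $\og_{n,i}\le V_{n,i}$, and $g_i(f)$ is the locally
uniform limit of the suprema over $s\in K_j$. It is therefore continuous in $t$
and Borel in $f$. Positivity, equivariance, homogeneity and $g_i(f)\ge|f_i|$
are clear, and $\ug_{n,i}\ge w(2n)\rho_{n,i}$. By \eqref{eq:hom} and
\eqref{eq:V}, the image of $\nu$ under $(\og_{n,i})_{i\le q}$ is a finite
multiple of $\vartheta_\alpha$. This implies \eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:levels}]
By the uniform convergence theorem and Potter's bound
\cite[Theorems~1.2.1 and~1.5.6]{BGT}, there are $1\le y_1<y_2<\cdots$, tending
to infinity, such that \eqref{eq:potter} holds with $x_0=y_1$ and
\[
 |\log(\ell_i(cx)/\ell_i(x))|\le1/(2j),\qquad x\ge y_j,\quad1\le c\le e^j,
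 \quad 1\le i\le q.
\]
Define recursively $j(k)=\max\{j:y_j\le x_k\}$ and $x_{k+1}=e^{j(k)}x_k$. Then
$j(k)$ is nondecreasing and tends to infinity, and \eqref{eq:slow} holds with
$\eta_k=1/j(k)$.
\end{proof}

\subsection{Cutoffs from F{\o}lner sets}

\begin{proof}[Proof of Lemma~\ref{l:folner}]
We smooth $\1_{A_k}$ with the usual cutoff function of a proper action. Put
\[
 \varphi(h,t)=\bigl(1+d(t,\Gamma o)-d(t,ho)\bigr)_+,\qquad
 I(t)=\int_\Gamma\varphi(h,t)\,\lambda(dh).
\]
The function $\varphi$ is continuous, takes values in $[0,1]$, and satisfies
$\varphi(h'h,h't)=\varphi(h,t)$. For $t\in K_n$, the function
$\varphi(\cdot,t)$ is not identically zero and vanishes outside the compact set
$Q_n=\{h:ho\in K_{2n+1}\}$. Hence $I$ is continuous, positive and invariant.
Define
\[
 U_k(y)(t)=\frac1{I(t)}\int_\Gamma\1_{hA_k}(y)\varphi(h,t)\,\lambda(dh),\qquad
 \xi_k=\min\{1,(3U_k-1)_+\}.
\]
These maps are continuous in $t$, Borel in $y$, and equivariant by left
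invariance of $\lambda$. Moreover,
\[
 \sup_{t\in K_n}|U_k(y)(t)-\1_{A_k}(y)|
 \le\frac1{\min_{K_n}I}\int_{Q_n}\1_{hA_k\triangle A_k}(y)\,\lambda(dh),
\]
and $\xi_k(y)\equiv\1_{A_k}(y)$ on $K_n$ whenever the left side is at most
$1/3$. By Markov's inequality,
\[
 \delta_{k,n}\le\frac{3\lambda(Q_n)}{\min_{K_n}I}\,
 \sup_{h\in Q_n}\kappa_k(hA_k\triangle A_k),
\]
which is finite and tends to zero. On $\Z$ or $\R$, with $o=0$, we have
$\varphi(h,t)=(1-|t-h|)_+$, which gives the last assertion.
\end{proof}

\end{document}
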